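\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{klemma}[theorem]{\sc Key-lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{coroll}[theorem]{\sc Corollary}
\newtheorem{conj}[theorem]{\sc Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{\sc Definition}
\numberwithin{equation}{section}

\renewcommand{\k}{\Bbbk}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Id}{\mathrm{Id}}

\title{\sc Ulrich bimodules and the Betti cones of complete intersections}
\author{Claude}
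\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

{\footnotesize
\begin{center}\parbox{4.5in}{{\sc Abstract.}
We prove that the cone of Betti tables of modules over a graded complete intersection depends only on the number of variables and on the degrees of the equations. The same holds for the cone of Betti sequences over a strict complete intersection $\k[[x_1,\dots,x_n]]/(f_1,\dots,f_c)$. Berkesch, Erman, Kummini and Sam conjectured an independence of this kind for the closed cone of a local hypersurface. Our result covers every codimension, and it concerns the cones themselves, not only their closures.

The proof constructs, for two sets of equations of the same degrees, an exact functor which multiplies all Betti numbers by one and the same integer. Its kernel is an Ulrich module on the variety $f(x)=g(y)$.

We deduce a description of the local cone, in every dimension, in terms of the Artinian algebra $\k[x_1,\dots,x_c]/(x_1^{d_1},\dots,x_c^{d_c})$. As an application, we find all Betti sequences, up to a scalar, over an arbitrary intersection of two quadrics.
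}\end{center}
}

\section{\sc Introduction}

\subsection{\sc The Berkesch--Erman--Kummini--Sam conjecture}
Let $Q$ be a Noetherian local ring, and let $\beta^Q(M)=(\beta_0,\beta_1,\dots)$ be the Betti sequence of a finitely generated $Q$-module $M$. The non-negative rational multiples of these sequences form a convex cone
$$
\B(Q)\subset\prod_{i\ge 0}\mathbb{Q}\,\epsilon_i .
$$
For a graded algebra $Q$, the Betti tables $(\beta_{ij})$ of the finitely generated graded modules give in the same way a cone $\B^{\gr}(Q)$.

For a polynomial ring, $\B^{\gr}(Q)$ is the subject of the conjectures of Boij and S\"oderberg [BS], proven in [EFW] and [ES]. For a regular local ring, $\B(Q)$ was computed in [BEKS]. Over a singular ring most resolutions are infinite, and the equations of the ring enter the problem. For hypersurfaces, the following answer was proposed in [BEKS, Conjecture 1.6].

\begin{conj}\label{beks}
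Let $Q$ be a local hypersurface ring of embedding dimension $n$ and multiplicity $d$. Then the closure of $\B(Q)$ is spanned by $\epsilon_0$, by $\epsilon_i+\epsilon_{i+1}$ for $0\le i\le n-2$, and by the two sequences
$$
\tfrac{1}{d}\,\epsilon_{n-2}+\sum_{i\ge n-1}\epsilon_i,\qquad \tfrac{d-1}{d}\,\epsilon_{n-2}+\sum_{i\ge n-1}\epsilon_i .
$$
\end{conj}

As its authors stress, this says that the closed cone depends on $n$ and $d$ only. Such an independence is far from evident. The rings with equations $x_1^d$ and $x_1^d+\dots+x_n^d$ have quite different categories of modules.

In codimension $c\ge 2$ the cone can be infinite-dimensional [BEKS, Remark 5.3], so there is no finite list of rays to test. The question of independence still makes sense, both in the local and in the graded setting:
\begin{quote}
\it Does the Betti cone of a complete intersection depend on its equations, or only on their degrees?
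\end{quote}

\subsection{}
We answer this question in every codimension. The graded statement applies to more rings than complete intersections. Given a regular sequence of forms $f=(f_1,\dots,f_c)$ of degrees $d_1,\dots,d_c$, and a proper homogeneous ideal $J\subset\k[z_1,\dots,z_c]$ with $\deg z_j=d_j$, denote by $J(f)$ the ideal obtained by the substitution $z_j\mapsto f_j$.

\begin{theorem}\label{main1}
Let $f$ and $g$ be regular sequences of forms in $S=\k[x_1,\dots,x_n]$, with $\deg f_j=\deg g_j$ for $1\le j\le c$. There are an integer $\nu\ge1$ and an exact functor $\Phi$ on finitely generated graded $S$-modules, preserving depth and dimension, with the following property. For every $J$ as above, $\Phi$ takes modules over $Q=S/J(f)$ to modules over $Q'=S/J(g)$, and
\begin{equation}\label{mult}
\beta^{Q'}_{ij}(\Phi M)=\nu\cdot\beta^{Q}_{ij}(M)\qquad\text{for all }i,j .
\end{equation}
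In particular, $\B^{\gr}(Q)=\B^{\gr}(Q')$.
\end{theorem}

Complete intersections correspond to $J=(z_1,\dots,z_c)$. If $J$ is an ideal of minors or of Pfaffians, we get the same conclusion for the rings defined by matrices whose independent entries form regular sequences of given degrees.

In the local setting, a sequence $f$ in $R=\k[[x_1,\dots,x_n]]$ is called {\it strict of type} $\dd=(d_1,\dots,d_c)$ if the initial forms $\ini(f_j)$ have degrees $d_j$ and form a regular sequence. We use the same words for the ring $R/(f)$. Every hypersurface is strict.

\begin{theorem}\label{main2}
Let $f$ be strict of type $\dd$, and let $g$ be any regular sequence in $R$ with $g_j\in\m^{d_j}$ for $1\le j\le c$. Then
$$
\B(R/(f))\subset\B(R/(g)).
$$
If $g$ is also strict of type $\dd$, the two cones are equal.
\end{theorem}

Thus there is one cone for each pair $(n,\dd)$, and it grows with $\dd$. Its dependence on $n$ can be described completely. Put
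$$
A_\dd=\k[x_1,\dots,x_c]/(x_1^{d_1},\dots,x_c^{d_c}),\qquad e=d_1\cdots d_c .
$$
For a finitely generated $A_\dd$-module $N$ put $\lambda_i(N)=\ell(\Omega^iN)/e$, where $\Omega^iN$ is the $i$-th syzygy. Then $\beta_i(N)=\lambda_i(N)+\lambda_{i+1}(N)$.

\begin{theorem}\label{main3}
Let $Q$ be strict of type $\dd$ and of dimension $m\ge 1$. A sequence $v$ belongs to $\B(Q)$ if and only if $v_i=r_i+r_{i+1}$ for some non-negative rational numbers $r_0,r_1,\dots$ such that:
\begin{itemize}
\item[(a)] for some $A_\dd$-module $N$, possibly zero, and some rational $\kappa>0$, one has $r_{m+i}=\kappa\,\lambda_i(N)$ for all $i\ge0$;
\item[(b)] if $r_i=0$ for some $1\le i\le m$, then $r_j=0$ for all $j\ge i$.
\end{itemize}
\end{theorem}

For $c=1$ this returns the cone of Conjecture \ref{beks}, for the rings considered here. For $\dd=(2,2)$ it gives an explicit infinite-dimensional cone, see Theorem \ref{twoq}.

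Three things are left open. We do not find the cone of $A_\dd$ itself, apart from the cases $c=1$ and $\dd=(2,2)$. We do not treat mixed characteristic. For a local complete intersection which is not strict, we prove only the inclusion of Theorem \ref{main2}.

\subsection{}
Earlier results on cones of infinite resolutions are explicit computations for particular rings. The graded cone was found in [BBEG] for $\k[x]/(x^d)$ and for quadrics in two variables, in [KS] for rational normal curves, and in [GS] for three points in the plane. The cone of maximal Cohen--Macaulay modules over a Cohen--Macaulay algebra of minimal multiplicity is described in [AJK]. In [BEKS] it is shown that the cone of Conjecture \ref{beks} contains $\B(Q)$, and the conjecture is proven for $n=2$.

We compare two rings without computing either cone. To this end we look for a bimodule which is free on both sides, on which $f_j$ and $g_j$ act in the same way, and on which the two maximal ideals have the same image. The first two conditions make the tensor product carry free resolutions to free resolutions. The third one keeps them minimal, and it is an Ulrich condition. The locus $f(x)=g(y)$ is itself a complete intersection, so the theorem of Herzog, Ulrich and Backelin [HUB] supplies such a bimodule.

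Once the equations may be changed, we take them to be general, so that the singularity is isolated. There a general position argument, which goes back to Bruns [Br], prescribes the first $m$ Betti numbers.

\subsection{\sc Relation to the work of Eisenbud--Erman and Iyengar--Ma--Walker}
Ulrich modules have been used in Boij--S\"oderberg theory before. In [EE] and [IMW], Ulrich sheaves and lim Ulrich sequences serve to compare a graded ring with a Noether normalization. This identifies certain cones of {\it finite} free complexes with their counterparts over a polynomial ring, and no trace of the equations remains.

Infinite resolutions do remember the degrees of the equations, as Conjecture \ref{beks} already shows. So a comparison with a polynomial ring cannot work for them. Our Ulrich module lives on a correspondence between two singular rings, and the resulting functor applies to all modules.

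\subsection{\sc Organization of the paper}
Section \ref{s2} recalls two results of [HUB]. In Section \ref{s3} we define correspondences and show that they preserve minimal resolutions. Section \ref{s4} constructs a correspondence between two strict sequences of the same type and proves Theorem \ref{main1}. Section \ref{s5} allows the orders to increase and proves Theorem \ref{main2}. Theorem \ref{main3} is proven in Section \ref{s6}. Section \ref{s7} treats intersections of quadrics.

\vspace{5pt}
{\it Notations:} $\k$ is an infinite field of any characteristic. Modules are finitely generated. We write $\ell$ for length, $\mu$ for the minimal number of generators, and MCM for maximal Cohen--Macaulay. Syzygies are taken in minimal resolutions.

\section{\sc Matrix roots and Ulrich modules}\label{s2}
Both statements of this section are due to Herzog, Ulrich and Backelin.

\begin{lemma}[{[HUB]}]\label{root}
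Let $\mathfrak a$ be an ideal of a commutative ring $A$, let $d\ge1$, and let $h\in\mathfrak a^d$. There is a square matrix $X$ with entries in $\mathfrak a$ such that $X^d=h\cdot\Id$.
\end{lemma}
\begin{proof}
Let $A'$ be the quotient of $A[q]$ by the $d$-th cyclotomic polynomial. It is a finite free $A$-module, so it suffices to find $X$ with entries in $\mathfrak aA'$.

The element $h$ is a sum of products $a_1\cdots a_d$ with $a_i\in\mathfrak a$. For one such product, define operators on a free module with basis $b_i$, $i\in\mathbb Z/d$, by
$$
Yb_i=a_ib_{i+1},\qquad Db_i=q^ib_i .
$$
Then $Y^d=a_1\cdots a_d\cdot\Id$, $D^d=\Id$ and $DY=qYD$.

Suppose that $X^d=h'\cdot\Id$. The operators $X\otimes D$ and $1\otimes Y$ commute up to the factor $q$. The Gaussian binomial coefficients $\binom di_q$ vanish in $A'$ for $0<i<d$. Hence
$$
(X\otimes D+1\otimes Y)^d=(h'+a_1\cdots a_d)\cdot\Id ,
$$
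and we conclude by induction on the number of summands.
\end{proof}

An {\it Ulrich module} over a local ring is a non-zero MCM module $U$ whose multiplicity equals $\mu(U)$, see [BHU].

\begin{theorem}[{[HUB]}]\label{hub}
Let $h$ be a strict sequence in a power series ring $P$ over $\k$. Then $P/(h)$ has an Ulrich module.
\end{theorem}

We use it in the following form.

\begin{coroll}\label{ulrich}
Let $P$ be a power series ring over $\k$ and $h$ a strict sequence, or let $P$ be a standard graded polynomial ring and $h$ a regular sequence of forms. Let $\n$ be the ideal generated by the variables.

There is a non-zero $P/(h)$-module $U$, graded and generated in degree $0$ in the second case, with the following property. If $z$ is a sequence of linear forms such that $(\ini(h),z)$ is a system of parameters of the polynomial ring, then $z$ is $U$-regular and $(z)U=\n U$.
\end{coroll}
\begin{proof}
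In the local case take an Ulrich module $U$. The associated graded ring of $P/(h)$ is the polynomial ring modulo $\ini(h)$. So $z$ is a system of parameters of $P/(h)$ which generates a reduction of the maximal ideal. Therefore $z$ is $U$-regular, and $\ell(U/(z)U)$ is the multiplicity of $U$, that is, $\ell(U/\n U)$. This gives $(z)U=\n U$.

In the graded case apply the above to the completion. The resulting module $U$ is free over $\k[[z]]$, and $\n^iU=(z)^iU$ for all $i$. Thus $\gr_\n U$ is free over $\k[z]$ on a basis of degree $0$. It is annihilated by $h$, so it is the required graded module.
\end{proof}

\section{\sc Correspondences}\label{s3}
In this section and the next one, $(R,\m)$ and $(R',\m')$ denote either the rings $\k[[x_1,\dots,x_n]]$ and $\k[[y_1,\dots,y_n]]$, or the corresponding graded polynomial rings. In the graded case all data are homogeneous.

\begin{defn}\label{corr}
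Let $f=(f_1,\dots,f_c)$ and $g=(g_1,\dots,g_c)$ be sequences in $\m$ and in $\m'$. A {\it correspondence} from $f$ to $g$ is a non-zero $R\otimes_\k R'$-module $\U$ such that:
\begin{itemize}
\item[(i)] $\U$ is finite free over $R$ and finite free over $R'$, in the graded case on bases of degree $0$;
\item[(ii)] $f_j$ and $g_j$ act on $\U$ by the same operator, for each $j$;
\item[(iii)] $\m\,\U\subset\m'\,\U$.
\end{itemize}
Its {\it rank} $\nu$ is the rank of $\U$ over $R'$. We call $\U$ {\it symmetric} if $\m\,\U=\m'\,\U$.
\end{defn}

A correspondence defines an exact functor from $R$-modules to $R'$-modules:
\begin{equation}\label{functor}
\Phi M=\U\otimes_RM .
\end{equation}
If $\U$ is symmetric, then $\Phi(\k)=\U/\m'\U=\k^\nu$. In that case $\Phi$ multiplies lengths by $\nu$.

\begin{prop}\label{transfer}
Let $\U$ be a correspondence of rank $\nu$ from $f$ to $g$. Let $J\subset(z_1,\dots,z_c)$ be an ideal of $\k[z_1,\dots,z_c]$, and put $Q=R/J(f)$, $Q'=R'/J(g)$. Let $F$ be the minimal free resolution of a $Q$-module $M$.

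Then $\Phi M$ is a $Q'$-module, and $\Phi F$ is its minimal free resolution over $Q'$. Consequently $\Phi$ multiplies all Betti numbers, graded or not, by $\nu$, and it commutes with taking syzygies. It also preserves depth.
\end{prop}
\begin{proof}
By (ii), one has $J(f)\U=J(g)\U$. Denote the quotient of $\U$ by this submodule by $\overline\U$. By (i), $\overline\U$ is free over $Q$, and it is free of rank $\nu$ over $Q'$. On $Q$-modules, $\Phi$ is the functor $\overline\U\otimes_Q-$.

It follows that $\Phi F$ is a resolution of $\Phi M$ by free $Q'$-modules, with $\rk_{Q'}\Phi F_i=\nu\cdot\rk_QF_i$. In the graded case $\Phi(Q(-j))=Q'(-j)^\nu$.

The differential of $F$ has image in $\m F$. So the differential of $\Phi F$ has image in $\m\,\overline\U\otimes_QF$, which lies in $\m'\,\Phi F$ by (iii). Thus $\Phi F$ is minimal.

For $J=0$ we get $\operatorname{pd}_{R'}\Phi M=\operatorname{pd}_RM$. The Auslander--Buchsbaum formula gives the statement on depth.
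\end{proof}

\section{\sc Equations of the same degrees}\label{s4}

\begin{klemma}\label{key}
Let $f$ and $g$ be strict sequences of the same type in $R$ and in $R'$. Then there is a symmetric correspondence from $f$ to $g$.
\end{klemma}
\begin{proof}
Let $P$ be the power series ring, or the polynomial ring, in the $2n$ variables $x,y$, and let $\n=(x,y)$. Put
$$
h_j=f_j(x)-g_j(y),\qquad 1\le j\le c .
$$
Since $f_j$ and $g_j$ have the same order, $\ini(h_j)=\ini(f_j)-\ini(g_j)$.

The field is infinite. So there are linear forms $p_1,\dots,p_{n-c}$ in $x$ such that $(\ini(f),p)$ is a system of parameters of $\k[x]$. Choose linear forms $p'_1,\dots,p'_{n-c}$ in $y$ in the same way for $g$, and put
$$
w_i=p_i(x)+p'_i(y).
$$
Then
\begin{equation}\label{sop}
\begin{aligned}
\k[x,y]/(\ini(h),w,y)&=\k[x]/(\ini(f),p),\\
\k[x,y]/(\ini(h),w,x)&=\k[y]/(\ini(g),p') .
\end{aligned}
\end{equation}
Both rings have finite length, and each of the two ideals on the left has $2n$ generators. Hence $(\ini(h),w,x)$ and $(\ini(h),w,y)$ are systems of parameters. In particular, $h$ is strict.

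Let $U$ be the $P/(h)$-module of Corollary \ref{ulrich}, and define
$$
\U=U/(w)U .
$$
Apply the corollary to the sequence $(w,x)$. It shows that $x$ is a regular sequence on $\U$ and that $\m\,\U=\n\,\U$. So $\U/\m\,\U=U/\n U$ has finite length, and $\U$ is finite over $R$, by the complete or the graded Nakayama lemma. As $\depth_R\U=n$, the module $\U$ is free over $R$. In the graded case it has a basis of degree $0$.

Applying the corollary to $(w,y)$ gives the same conclusions for $R'$. In particular,
$$
\m\,\U=\n\,\U=\m'\,\U .
$$
Finally, $h_j$ annihilates $\U$, which is condition (ii) of Definition \ref{corr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Regard $g$ as a sequence in a second copy of $S$. Take the correspondence of Key-lemma \ref{key} and the functor \eqref{functor}. Formula \eqref{mult} and the preservation of depth are given by Proposition \ref{transfer}. For $J=0$, formula \eqref{mult} shows that $\Phi$ multiplies Hilbert series by $\nu$, so it preserves dimension.

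Thus $\B^{\gr}(Q)\subset\B^{\gr}(Q')$. Exchanging $f$ and $g$ gives the opposite inclusion.
\end{proof}

Since $\Phi$ preserves depth and dimension, the subcones of modules of given depth and given dimension coincide as well. For MCM modules the number of variables also becomes irrelevant.

\begin{coroll}\label{mcm}
Let $Q$ be a graded complete intersection with equations of degrees $\dd$. Up to positive scalars, the Betti tables of graded MCM $Q$-modules are exactly the Betti tables of graded $A_\dd$-modules.
\end{coroll}
\begin{proof}
By Theorem \ref{main1} we may take $Q=A_\dd[x_{c+1},\dots,x_n]$. Extension of scalars from $A_\dd$ to $Q$ produces MCM modules and preserves Betti tables. Conversely, $x_{c+1},\dots,x_n$ is a regular sequence on $Q$ and on every MCM module, so reduction modulo this sequence preserves Betti tables too.
\end{proof}

\section{\sc Equations of higher order}\label{s5}
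From now on $R$ and $R'$ are power series rings. When the source is monomial, the target need not be strict.

\begin{prop}\label{mono}
Let $g$ be a regular sequence in $R'$ with $g_j\in(\m')^{d_j}$. Then there is a correspondence from $(x_1^{d_1},\dots,x_c^{d_c})$ to $g$.
\end{prop}
\begin{proof}
By Lemma \ref{root} there are finite free $R'$-modules $V_j$ and operators $X_j$ on them such that $X_jV_j\subset\m'V_j$ and $X_j^{d_j}=g_j\cdot\Id$. Complete $g$ to a system of parameters $(g,w_{c+1},\dots,w_n)$ of $R'$, and put
$$
\U=V_1\otimes_{R'}\dots\otimes_{R'}V_c .
$$
For $j\le c$, let $x_j$ act by $X_j$ on the $j$-th factor. For $j>c$, let $x_j$ act by $w_j$. These operators commute, are $R'$-linear, and map $\U$ into $\m'\U$. Since $\U$ is $\m'$-adically complete, they define an action of $R$. Conditions (ii) and (iii) of Definition \ref{corr} hold by construction.

The system of parameters $(x_1^{d_1},\dots,x_c^{d_c},x_{c+1},\dots,x_n)$ of $R$ acts on $\U$ as $(g,w)$. So it is $\U$-regular, and the quotient has finite length. The module $\U$ is $\m$-adically separated by (iii). Hence it is finite over $R$ and of depth $n$, that is, free.
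\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $Q_0=R/(x_1^{d_1},\dots,x_c^{d_c})$. Key-lemma \ref{key} and Proposition \ref{transfer} give $\B(R/(f))\subset\B(Q_0)$. Propositions \ref{mono} and \ref{transfer} give $\B(Q_0)\subset\B(R/(g))$. If $g$ is strict of type $\dd$, the roles of $f$ and $g$ can be exchanged.
\end{proof}

\section{\sc Reduction to dimension zero}\label{s6}

\subsection{\sc Embedding a vector bundle into a free module}
The next lemma is a version of the argument of Bruns [Br]. Let $(Q,\m)$ be a Cohen--Macaulay local $\k$-algebra of dimension $m\ge1$, and let $W=\operatorname{Spec}Q\setminus\{\m\}$.

\begin{lemma}\label{bruns}
Let $Y$ be a $Q$-module which is locally free of constant rank $a\ge1$ on $W$, with $\depth Y\ge i$ for some $1\le i\le m$. For every $b\ge0$ there is an exact sequence
\begin{equation}\label{emb}
0\to Y\to Q^{a+b}\to Y'\to0
\end{equation}
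in which the image of $Y$ lies in $\m Q^{a+b}$, and $\depth Y'\ge i-1$. If $b\ge m-1$, then $Y'$ can be chosen locally free of rank $b$ on $W$.
\end{lemma}
\begin{proof}
Put $Y^*=\operatorname{Hom}_Q(Y,Q)$. The submodule $\m Y^*$ coincides with $Y^*$ on $W$. Choose a finite-dimensional $\k$-subspace $V\subset\m Y^*$ which generates it.

For $\varphi_1,\dots,\varphi_j\in V$ and $0\le s<a$, let $Z_{j,s}$ be the closed set of those $\p\in W$ for which $\varphi_1,\dots,\varphi_j$ span a subspace of dimension at most $s$ in $Y^*\otimes k(\p)$. We choose the $\varphi_j$ one after another so that
\begin{equation}\label{ht}
\operatorname{ht}\p\ge j-s\qquad\text{for all }\p\in Z_{j,s}\text{ and all }s<a .
\end{equation}

For $j=0$ there is nothing to check. Assume \eqref{ht} for $j$. The primes of height exactly $j-s$ in $Z_{j,s}$ are minimal in this closed set, so there are finitely many of them. At each of them the span of $\varphi_1,\dots,\varphi_j$ has dimension exactly $s$, because the primes in $Z_{j,s-1}$ have greater height.

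For each such prime, the elements of $V$ whose image lies in this span form a proper subspace of $V$. Since $\k$ is infinite, we can pick $\varphi_{j+1}$ outside all these subspaces. Then none of these primes lies in the corresponding $Z_{j+1,s}$. As $Z_{j+1,s}\subset Z_{j,s}$, this proves \eqref{ht} for $j+1$.

Now take $j=a+b$ and $s=a-1$. The map $(\varphi_1,\dots,\varphi_{a+b})\colon Y\to\m Q^{a+b}\subset Q^{a+b}$ is a split injection at every $\p\in W$ of height at most $b$. The associated primes of $Y$ are minimal primes of $Q$, since $\depth Y\ge1$ and $Y$ is locally free on $W$. So the map is injective. The depth lemma gives $\depth Y'\ge i-1$. If $b\ge m-1$, the map is split at every point of $W$.
\end{proof}

\subsection{\sc Proof of Theorem \ref{main3}}
{\it The conditions are necessary.} It suffices to consider $v=\beta^Q(M)$. Let $r_i$ be the $m$-dimensional multiplicity of $\Omega^iM$, divided by the multiplicity $e$ of $Q$. Multiplicity is additive, so $v_i=r_i+r_{i+1}$.

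For $i\ge1$, the module $\Omega^iM$ is contained in a free module over a Cohen--Macaulay ring. So it is either zero or of dimension $m$. This gives (b).

The module $X=\Omega^mM$ is zero or MCM. Choose linear forms $z=(z_1,\dots,z_m)$ which are a system of parameters of $\gr Q$. Then $Q/(z)$ is a quotient of a power series ring in $c$ variables by a strict sequence of type $\dd$. The sequence $z$ is regular on $Q$ and on the non-zero modules $\Omega^iX$, and it generates a reduction of the maximal ideal. Therefore
$$
\Omega^i_{Q/(z)}(X/zX)=\Omega^iX/z\,\Omega^iX ,
$$
and this module has length $e\,r_{m+i}$.

Key-lemma \ref{key} gives a symmetric correspondence, of some rank $\nu$, from the equations of $Q/(z)$ to those of $A_\dd$. Put $N=\Phi(X/zX)$. The functor $\Phi$ commutes with syzygies and multiplies lengths by $\nu$. Hence $\lambda_i(N)=\nu\,r_{m+i}$, which is (a).

\medskip
{\it The conditions are sufficient.} By Theorem \ref{main2} we may replace $Q$ by any strict complete intersection of the same type and dimension. By Bertini's theorem, general forms of degrees $d_1,\dots,d_c$ define a smooth projective scheme. So we may assume that $Q$ is regular on its punctured spectrum $W$.

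Suppose first that $N\ne0$. Then $r_m>0$, and $r_1,\dots,r_m>0$ by (b). Let $\Phi$ be given by a correspondence of rank $\nu$ from $(x_1^{d_1},\dots,x_c^{d_c})$ to the equations of $Q$, and put
$$
X(N)=\Phi\big(N\otimes_\k\k[[x_{c+1},\dots,x_n]]\big).
$$
By Proposition \ref{transfer}, $X(N)$ is an MCM $Q$-module with $\beta_i(X(N))=\nu\beta_i(N)$. It is locally free on $W$, because $W$ is regular.

The functor $N\mapsto X(N)$ is exact. So at every $\p\in W$ one has
$$
\rk X(N)_\p=\ell(N)\cdot\rk X(\k)_\p .
$$
Since $X(A_\dd)=Q^\nu$, we get $\rk X(\k)_\p=\nu/e$. Thus $X(N)$ has constant rank $\nu\lambda_0(N)$ on $W$.

Choose a positive integer $u$ such that, for $t=u\nu/\kappa$, the numbers $tr_0,\dots,tr_{m-1}$ are integers and $tr_i\ge m$ for $1\le i<m$. The module $Y_m=X(N)^u$ has rank $tr_m$ on $W$, and $\beta_i(Y_m)=tv_{m+i}$ for all $i\ge0$.

Apply Lemma \ref{bruns} for $i=m,m-1,\dots,1$, with $a=tr_i$ and $b=tr_{i-1}$. It gives exact sequences
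$$
0\to Y_i\to Q^{\,tv_{i-1}}\to Y_{i-1}\to0 ,
$$
where $Y_i$ is locally free of rank $tr_i$ on $W$ and has depth at least $i$, for $i\ge1$. In each of them $Y_i$ lands in $\m Q^{\,tv_{i-1}}$. Splice them with the minimal resolution of $Y_m$. The result is a minimal resolution of $Y_0$, and $\beta^Q(Y_0)=tv$.

Suppose now that $N=0$ and $v\ne0$. Let $p<m$ be the largest index with $r_p\ne0$. By (b), $r_i>0$ for $1\le i\le p$. Choose $t$ so that all the $tr_i$ are integers and the non-zero ones are at least $m$. Start with the free module $Y_p=Q^{\,tr_p}$ and apply Lemma \ref{bruns} for $i=p,\dots,1$ as above. Again $\beta^Q(Y_0)=tv$.
\qed

\subsection{\sc The closed cone}
For an $A_\dd$-module $N$ put
$$
\tau(N)=\lambda_0(N)\,\epsilon_{m-1}+\sum_{i\ge0}\beta_i(N)\,\epsilon_{m+i}.
$$

\begin{coroll}\label{closure}
Let $Q$ be as in Theorem \ref{main3}. Then $\B(Q)$ has the same closure as the cone spanned by $\epsilon_0$, by $\epsilon_{i-1}+\epsilon_i$ for $1\le i\le m-1$, and by the sequences $\tau(N)$ for indecomposable $A_\dd$-modules $N$.
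\end{coroll}
\begin{proof}
Under condition (a), the equalities $v_i=r_i+r_{i+1}$ read
$$
v=r_0\,\epsilon_0+\sum_{i=1}^{m-1}r_i(\epsilon_{i-1}+\epsilon_i)+\kappa\,\tau(N).
$$
Condition (b) can be achieved by an arbitrarily small increase of $r_1,\dots,r_{m-1}$.
\end{proof}

Let $c=1$, so that $m=n-1$. The indecomposable modules are $N_j=\k[x]/(x^j)$ for $1\le j\le d$. One has
$$
\tau(N_d)=\epsilon_{n-2}+\epsilon_{n-1},\qquad
\tau(N_j)=\tfrac jd\,\epsilon_{n-2}+\sum_{i\ge n-1}\epsilon_i\quad\text{for }j<d .
$$
The sequences with $1<j<d-1$ are convex combinations of those with $j=1$ and $j=d-1$. We obtain the list of Conjecture \ref{beks}.

\section{\sc An application: complete intersections of quadrics}\label{s7}

\subsection{\sc Two quadrics}
\begin{theorem}\label{twoq}
Let $Q$ be strict of type $(2,2)$ and of dimension $m\ge1$. A sequence $v$ belongs to $\B(Q)$ if and only if $v_i=r_i+r_{i+1}$, where the $r_i$ are non-negative rational numbers satisfying condition {\rm(b)} of Theorem \ref{main3}, and
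\begin{equation}\label{form}
r_{m+i}=\alpha\,\delta_{i,0}+\gamma+\sum_{a\ge0}u_a\big(2|i-a|+1\big)\qquad\text{for all }i\ge0 .
\end{equation}
Here $\alpha,\gamma,u_a$ are non-negative rational numbers, and almost all the $u_a$ are zero.

All these sequences also belong to $\B(R/(g_1,g_2))$, for every regular sequence $g_1,g_2\in\m^2$ in $R=\k[[x_1,\dots,x_{m+2}]]$.
\end{theorem}
\begin{proof}
We compute the sequences $\lambda_i(N)$ for the indecomposable modules over the self-injective algebra $A=\k[x,y]/(x^2,y^2)$. For $N=A$ we get $\delta_{i,0}$.

A non-free indecomposable module $N$ is annihilated by the socle $\m^2$. So it is determined by an indecomposable representation $N/\m N\rightrightarrows\m N$ of the Kronecker quiver. By Kronecker's classification, the dimension vector is $(a,a)$, $(a+1,a)$ or $(a,a+1)$. In the last two cases it determines the representation.

One has $\beta_j(\k)=j+1$, and hence $\ell(\Omega^j\k)=2j+1$. The cosyzygy $\Omega^{-j}\k$ is dual to $\Omega^j\k$. For $j\ge1$ these two modules have the same length, and $j+1$ and $j$ generators respectively. Thus the $\Omega^j\k$, $j\in\mathbb Z$, are all the indecomposable modules of odd length, and
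$$
\lambda_i(\Omega^j\k)=\tfrac14\big(2|i+j|+1\big).
$$

If $N$ has dimension vector $(a,a)$, then $\Omega N$ is indecomposable, non-free and of length $4a-2a=2a$. So it has the same dimension vector, and $\lambda_i(N)=a/2$ for all $i$. Such modules exist, for example $A/(x)$.

For $j>0$ the sequence $2(i+j)+1$ is the sum of $2i+1$ and a constant. Therefore the sequences allowed by condition (a) of Theorem \ref{main3} are exactly those in \eqref{form}. The last assertion follows from Theorem \ref{main2}.
\end{proof}

In terms of Corollary \ref{closure}, the sequences $\tau(N)$ which are needed are the following, written from the position $m-1$ on:
$$
(1,1,0,0,\dots),\qquad \big(\tfrac12,1,1,1,\dots\big),\qquad
\big(\tfrac{2a+1}4,\ a,a-1,\dots,2,1,1,2,3,\dots\big)\quad(a\ge0).
$$
For $a=0$ the last sequence is $(\frac14,1,2,3,\dots)$.

\subsection{\sc Any number of quadrics}
For quadrics, one more change of ring brings us to the exterior algebra.

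\begin{theorem}\label{ext}
Let $Q$ be a graded complete intersection of $c$ quadrics, of any dimension. Up to positive scalars, the Betti tables of graded MCM $Q$-modules are exactly the Betti tables of graded modules over the exterior algebra $\Lambda=\Lambda(\xi_1,\dots,\xi_c)$, with $\deg\xi_i=1$.
\end{theorem}
\begin{proof}
By Corollary \ref{mcm} we may replace $Q$ by $A=\k[x_1,\dots,x_c]/(x_1^2,\dots,x_c^2)$. Choose invertible operators $\gamma_1,\dots,\gamma_c$ on a non-zero finite-dimensional space $V$, with $\gamma_i\gamma_j=-\gamma_j\gamma_i$ for $i\ne j$. One can take the regular representation of the algebra with these relations and $\gamma_i^2=1$.

For a graded $\Lambda$-module $M$, the operators $x_i=\xi_i\otimes\gamma_i$ on $M\otimes V$ commute and have square zero. This defines an exact functor to graded $A$-modules. It takes $\Lambda$ to a module of dimension $2^c\dim V$ generated by $1\otimes V$, hence to a free module of rank $\dim V$ generated in degree $0$. It takes the radical of $M$ to the radical of $M\otimes V$. So it preserves minimal resolutions and multiplies Betti tables by $\dim V$.

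The formula $\xi_i=x_i\otimes\gamma_i$ defines a functor in the opposite direction with the same properties.
\end{proof}

By the Bernstein--Gelfand--Gelfand correspondence [EFS], the Betti tables of $\Lambda$-modules without free summands are the halves of the hypercohomology tables of bounded complexes of coherent sheaves on $\mathbb P^{c-1}$. Thus the cone of MCM modules over any complete intersection of $c$ quadrics is governed by the cohomology of complexes on one projective space, whatever the quadrics and the number of variables are.

\end{document}
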